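\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\Sus}{\Sigma^\infty_+}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\GL}{GL}

\subjclass[2020]{19D10, 19D35, 19D55, 55P35}
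\keywords{nil terms, algebraic $K$-theory of spaces, mapping tori, topological cyclic homology, free loop spaces}

\title{Nil terms and monodromy of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farrell's theorem, that a nil group is either zero or infinitely generated, is known for twisted nil groups when the twist has finite order. We prove it for twists of any order in the algebraic $K$-theory of spaces, for the nonlinear nil terms of a large class of mapping tori. In particular it holds for the full nil terms of every self-equivalence of a simply connected space of finite type.

More precisely, after localization at any prime, each of these groups is isomorphic to a countably infinite direct sum of copies of itself.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a ring $R$ and an automorphism $\alpha$, the \textbf{nil group} $NK_i(R;\alpha)$ is the cokernel of the map $K_i(R)\to K_i(R_\alpha[t])$ into the $K$-theory of the twisted polynomial ring. These groups are the error terms in the Wang sequence for the twisted Laurent ring, and few of them have been computed. Their basic qualitative property was found by Farrell \cite{Farrell}, who showed that $NK_1(R;\mathrm{id})$ is either zero or not finitely generated.

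Grunewald \cite{Grunewald} and Ramos \cite{Ramos} extended this dichotomy to automorphisms of finite order in low degrees. Lafont, Prassidis and Wang \cite{LPW} treated automorphisms of finite order in all degrees, and showed that finite summands occur with infinite multiplicity. Grunewald, Klein and Macko \cite{GKM} proved the dichotomy for the untwisted nil terms in Waldhausen's algebraic $K$-theory of spaces.

All of these proofs use Frobenius and Verschiebung maps, which relate the nil groups of $\alpha$ to those of $\alpha^n$. The finite order hypothesis identifies $\alpha^n$ with $\alpha$ for infinitely many $n$, and without it the argument stops. In this paper we address the case of infinite order for the $K$-theory of spaces. This case is the typical one in geometry, where $\alpha$ is the monodromy of a manifold that fibers over the circle.

Let $X$ be a connected space, let $\alpha\colon X\to X$ be a homotopy equivalence, and let $Y$ be its mapping torus. Let $\G$ be the Kan loop group of $Y$. The projection $Y\to S^1$ gives a surjection $\deg\colon\G\to\Z$, and we put
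\[
\G_0=\deg^{-1}(0)\simeq\Omega X,\qquad \G_+=\deg^{-1}(\N),\qquad \N=\{0,1,2,\dots\}.
\]
The ring spectrum $\Sph[\G_+]$ is a twisted polynomial ring over $\Sph[\G_0]$. The \textbf{nil term} of $\alpha$ is the spectrum
\[
NA(X;\alpha)=\cofib\bigl(K(\Sph[\G_0])\longrightarrow K(\Sph[\G_+])\bigr).
\]
The nil terms of $\alpha$ and $\alpha^{-1}$ are the two extra summands in the twisted Bass--Heller--Swan decomposition of $A(Y)$ \cite{KK}. Replacing each ring spectrum by its ring of components gives a linearization map, and we call its fiber the \textbf{nonlinear nil term}:
\[
\widetilde{NA}(X;\alpha)=\fib\bigl(NA(X;\alpha)\longrightarrow NK(\Z[\pi_1X];\alpha)\bigr).
\]

We say that a group $\Gamma$ has \textbf{generically unique roots} if there is an integer $e\geq1$ such that $g\mapsto g^\ell$ is injective on $\Gamma$ for every positive $\ell\equiv 1\pmod e$. Torsion-free hyperbolic groups have this property with $e=1$. It also holds for every finitely generated linear group in characteristic zero (Lemma~\ref{lem:linear}), and hence for $\pi_1Y$ whenever $\pi_1X$ is finite or virtually polycyclic. Our main result is the following.

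\begin{thm}[Theorems \ref{thm:A} and \ref{thm:B}]\label{thm:main}
Suppose that $\pi_jX$ is finitely generated for every $j\geq 2$, and that the fundamental group of the mapping torus of $\alpha$ has generically unique roots. Then for every integer $i$ and every prime $p$ there is an isomorphism
\[
\pi_i\widetilde{NA}(X;\alpha)_{(p)}\;\cong\;\bigoplus_{\N}\ \pi_i\widetilde{NA}(X;\alpha)_{(p)} .
\]
In particular, $\pi_i\widetilde{NA}(X;\alpha)$ is either zero or not finitely generated.
\end{thm}

\noindent
When the linear nil groups vanish, this is a statement about the whole nil term, with no condition on the monodromy.

\begin{cor}\label{cor:main}
Suppose that $\pi_jX$ is finitely generated for every $j\geq2$, and that $\pi_1X$ is torsion-free and virtually polycyclic, for instance trivial. Then for every homotopy equivalence $\alpha\colon X\to X$, each group $\pi_iNA(X;\alpha)_{(p)}$ is isomorphic to a countably infinite direct sum of copies of itself. In particular, $\pi_iNA(X;\alpha)$ is either zero or not finitely generated.
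\end{cor}

Our proof does not use Frobenius or Verschiebung maps in $K$-theory. Trace methods express $\widetilde{NA}(X;\alpha)$ in terms of the free loops in $Y$ of positive degree. After localization at $p$, it splits into pieces indexed by conjugacy classes up to $p$-th powers. For the circle, a splitting of this kind underlies the calculations in \cite{GKM,Hesselholt}. The new point is that the pieces repeat. For suitable $\ell$, traversing a loop $\ell$ times is a $p$-local equivalence from one component of the free loop space to another, in any prescribed range of degrees. For this it is enough that $\alpha$ has finite order on the groups $\pi_jX/p$, which is automatic.

\subsection*{Beyond mapping tori}
The map to the circle is only used to tell the pieces apart, so the argument applies more widely. Let $Y$ be any connected space, with loop group $\G$ and fundamental group $\Gamma$, and put
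\[
\widetilde A(Y)=\fib\bigl(K(\Sph[\G])\longrightarrow K(\Z[\Gamma])\bigr).
\]
Call a conjugation invariant subset $S\subseteq\Gamma$ \textbf{closed} if $g\in S\Leftrightarrow g^k\in S$ for all $g\in\Gamma$ and $k\geq1$. A closed subset determines a direct summand $\widetilde A_S(Y)$ of $\widetilde A(Y)$, see \eqref{eq:AS}. A \textbf{length function} on $S$ is a conjugation invariant function $|\cdot|\colon S\to\mathbb R_{>0}$ such that $|g^k|=k|g|$ for all $k\geq1$.

\begin{thm}\label{thm:general}
Suppose that $\pi_jY$ is finitely generated for every $j\geq2$, that $\Gamma$ has generically unique roots, and that $S\subseteq\Gamma$ is a closed subset with a length function. Then each group $\pi_i\widetilde A_S(Y)_{(p)}$ is isomorphic to a countably infinite direct sum of copies of itself.
\end{thm}

\noindent
For example, if $\Gamma$ is a torsion-free hyperbolic group or $\Z^r$, we may take $S=\Gamma\setminus\{1\}$ with the stable word length.

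Our results have two limitations. First, they say nothing about the linear groups $NK_i(R;\alpha)$, so they do not give the dichotomy for $NA(X;\alpha)$ when the linear nil groups are nonzero. Second, a finite complex with fundamental group $\Z$ may have higher homotopy groups that are not finitely generated, and then our argument does not apply. We leave the following open.

\begin{question}
Let $Y$ be a finite complex with $\pi_1Y\cong\Z$, let $X$ be its universal cover, and let $\alpha$ generate the group of deck transformations. Does the conclusion of Corollary~\ref{cor:main} hold for $NA(X;\alpha)$?
\end{question}

\subsection*{Organization}
Section~\ref{sec:rational} treats the rational case for a simply connected fiber, where the argument is elementary. The general proof has two halves. In Part~\ref{part:powers} we show that the power maps of the free loop space induce equivalences on $p$-local topological cyclic homology. In Part~\ref{part:classes} we split $\widetilde A_S(Y)_{(p)}$ into the pieces related by these equivalences, and deduce the results above.

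\section{The case of a simply connected fiber and rational coefficients}\label{sec:rational}

This section explains the mechanism, and is not used later. Write $\T$ for the circle group and $LY$ for the space of maps $\T\to Y$. For $\ell\geq1$, the \textbf{power map}
\[
P_\ell\colon LY\longrightarrow LY,\qquad (P_\ell\gamma)(z)=\gamma(z^\ell),
\]
commutes with evaluation at $1\in\T$. Let $[\ell]\colon\T\to\T$ be the $\ell$-th power homomorphism, and let $[\ell]^*$ denote restriction of actions along it. Then $P_\ell$ is a $\T$-equivariant map $[\ell]^*LY\to LY$.

Let $Y$ be the mapping torus of a self-equivalence $\alpha$ of a simply connected space $X$ of finite type. Let $L_nY$ be the space of free loops of degree $n$. Goodwillie's theorems \cite{Goodwillie85,Goodwillie86} give
\begin{equation}\label{eq:rational}
\pi_iNA(X;\alpha)\otimes\Q\;\cong\;\bigoplus_{n\geq1}\widetilde H_{i-1}\bigl((L_nY)_{h\T};\Q\bigr).
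\end{equation}
For a fixed $i$ we may replace $Y$ by a Postnikov truncation. Only finitely many roots of unity then occur as eigenvalues of $\alpha$ on $\pi_*X\otimes\Q$. Let $\ell$ be a prime that divides none of their orders.

Both $L_nY$ and $L_{n\ell}Y$ fiber over $Y$ with fiber $\Omega X$. On the homotopy groups of the fibers, $P_\ell$ induces
\[
1+\alpha^n+\alpha^{2n}+\dots+\alpha^{(\ell-1)n},
\]
which is rationally invertible by the choice of $\ell$. Hence $P_\ell\colon L_nY\to L_{n\ell}Y$ is a rational homology equivalence. Restriction along $[\ell]$ does not change the rational homology of homotopy orbits. So the summands of \eqref{eq:rational} indexed by $n$ and $n\ell$ are isomorphic, and every summand occurs infinitely often.

The rational calculation can miss the effect of the monodromy entirely, as the next example shows.

\begin{example}
Let $X=S^3\times S^3$ and $\alpha(x,y)=(x^ay^{-1},x)$, with $a\geq3$. This diffeomorphism has infinite order on $\pi_3X$, and the cokernel of $1-\alpha$ on $\pi_3X$ is $\Z/(a-2)$. For odd $p$, Waldhausen's formula for the first relative $K$-group \cite[\S1]{Waldhausen} gives
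\[
\pi_3NA(X;\alpha)_{(p)}\cong\bigoplus_{n\geq1}\bigl(\Z/(a-2)\bigr)_{(p)} .
\]
\end{example}

To reach the torsion in all degrees we replace \eqref{eq:rational} by topological cyclic homology. The components $L_nY,L_{pn}Y,L_{p^2n}Y,\dots$ are then tied together by the cyclotomic Frobenius, and we must compare all of them at once.

\part{Raising loops to a power}\label{part:powers}

We use cyclotomic spectra in the sense of Nikolaus and Scholze \cite{NS}. Such an object is a spectrum $W$ with a $\T$-action and, for each prime $q$, a map $\varphi_q\colon W\to W^{tC_q}$ that is equivariant for $\T\cong\T/C_q$. Its topological cyclic homology is
\begin{equation}\label{eq:TC}
\TC(W)=\fib\Bigl(W^{h\T}\xrightarrow{\ \varphi-\mathrm{can}\ }\prod_q\,(W^{tC_q})^{h\T}\Bigr).
\end{equation}
If $W$ is $p$-local then $W^{tC_q}=0$ for $q\neq p$, so only $\varphi_p$ carries information. If $W$ is rational then $\TC(W)=W^{h\T}$.

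Let $Y$ be a connected space with loop group $\G$ and fundamental group $\Gamma$. There is a natural equivalence $\THH(\Sph[\G])\simeq\Sus LY$, under which $\varphi_q$ is the composite
\begin{equation}\label{eq:frob}
\Sus LY\xrightarrow{\ P_q\ }\Sus (LY)^{C_q}\longrightarrow(\Sus LY)^{hC_q}\longrightarrow(\Sus LY)^{tC_q},
\end{equation}
see \cite{BHM} and \cite[\S IV.3]{NS}. The functor $\THH$ to cyclotomic spectra is symmetric monoidal \cite[\S IV.2]{NS}. So the fiber of $\THH(\Sph[\G])\to\THH(\Z[\Gamma])$ is the cyclotomic spectrum
\begin{equation}\label{eq:E}
E=\fib\bigl(\Sus LY\longrightarrow\THH(\Z)\otimes\Sus LB\Gamma\bigr).
\end{equation}
The map here is induced by $Y\to B\Gamma$ and the unit of $\THH(\Z)$. It is surjective on $\pi_0$, so $E$ is connective.

The components of $LY$ and of $LB\Gamma$ correspond to the conjugacy classes of $\Gamma$. For a conjugation invariant subset $S\subseteq\Gamma$, we write $L_SY$ and $L_SB\Gamma$ for the corresponding unions of components, and $E_S$ for the corresponding summand of the $\T$-spectrum $E$. If $S$ is closed, then \eqref{eq:frob} shows that $E_S$ is a summand of $E$ as a cyclotomic spectrum.

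Fix a prime $p$. Call $g,h\in\Gamma$ equivalent if $g^{p^a}$ is conjugate to $h^{p^b}$ for some $a,b\geq0$, and call the equivalence classes \textbf{$p$-classes}. Every closed set $S$ is a union of $p$-classes. Writing $E(c)=(E_c)_{(p)}$, we get from \eqref{eq:frob} a splitting of cyclotomic spectra
\begin{equation}\label{eq:split}
(E_S)_{(p)}\simeq\bigoplus_{c\subseteq S}E(c),
\end{equation}
where $c$ runs over the $p$-classes in $S$. Put $c^\ell=\{g^\ell: g\in c\}$. In this part we prove that the summands repeat.

\begin{thmx}\label{thm:A}
Suppose that $\Gamma$ has generically unique roots, and that $\pi_jY$ is finitely generated for $j\geq2$ and zero for large $j$. Then there is a positive multiple $m$ of $p$ with the following property. For every positive $\ell\equiv1\pmod m$ and every $p$-class $c$, the set $c^\ell$ is a $p$-class, and
\[
\TC(E(c))\simeq\TC(E(c^\ell)).
\]
\end{thmx}

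\section{Roots in groups}

\begin{lem}\label{lem:linear}
Every finitely generated linear group in characteristic zero has generically unique roots.
\end{lem}

\begin{proof}
Such a group lies in $\GL_r(F)$ for some finitely generated field $F$ of characteristic zero. The algebraic closure of $\Q$ in $F$ is a number field, so only finitely many roots of unity have degree at most $r^2$ over $F$. Let $e$ be a common multiple of their orders, and let $\ell$ be prime to $e$.

A ratio of two eigenvalues of $g\in\GL_r(F)$ has degree at most $r^2$ over $F$. Hence distinct eigenvalues of $g$ have distinct $\ell$-th powers. So, over $\overline F$, the semisimple part of $g$ is a polynomial in the semisimple part of $g^\ell$. The same holds for the unipotent parts, because the characteristic is zero. Therefore $g$ is a polynomial in $g^\ell$.

Now suppose $g^\ell=h^\ell$. Then $h$ commutes with $g^\ell$, hence with $g$, and so $(gh^{-1})^\ell=1$. The eigenvalues of $gh^{-1}$ are $\ell$-th roots of unity of degree at most $r$ over $F$, so they all equal $1$. A matrix of finite order is semisimple, so $g=h$.
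\end{proof}

\begin{lem}\label{lem:classes}
Suppose that $\ell$ is prime to $p$ and that $g\mapsto g^\ell$ is injective on $\Gamma$. If $c$ is a $p$-class, then so is $c^\ell$.
\end{lem}

\begin{proof}
The elements of $c^\ell$ are equivalent to each other, and $c^\ell$ is stable under conjugation and $p$-th powers. It remains to show that $h^p\in c^\ell$ implies $h\in c^\ell$.

Write $h^p=g^\ell$ with $g\in c$. The elements $hgh^{-1}$ and $g$ have the same $\ell$-th power, so $h$ commutes with $g$. Choose integers $a,b$ with $ap+b\ell=1$, and put $k=g^ah^b$. Then $k^\ell=h$. Since $(k^p)^\ell=g^\ell$, we have $k^p=g$. Thus $k\in c$ and $h\in c^\ell$.
\end{proof}

\section{Power maps of free loop spaces}

Assume the hypotheses of Theorem~\ref{thm:A}. The group $\Gamma$ acts on the finite group $\bigoplus_{j\geq2}\pi_jY/p$. Let $f$ be the order of its image in the automorphism group, let $e$ be as in the definition of generically unique roots, and put
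\[
m=pef.
\]

\begin{prop}[Step 1 of Theorem~\ref{thm:A}]\label{prop:power}
If $\ell\equiv1\pmod m$ is positive and $c$ is a $p$-class, then the maps
\[
P_\ell\colon L_cY\longrightarrow L_{c^\ell}Y\qquad\text{and}\qquad P_\ell\colon L_cB\Gamma\longrightarrow L_{c^\ell}B\Gamma
\]
induce isomorphisms on homology with coefficients in $\Z_{(p)}$.
\end{prop}

\begin{proof}
We treat $Y$. The same argument applies to $B\Gamma$, whose higher homotopy groups vanish.

Evaluation at $1\in\T$ makes $P_\ell$ a map of fibrations over $Y$. By the Serre spectral sequence with local coefficients, it is enough to show that the map of fibers is a $\Z_{(p)}$-homology isomorphism. This is the $\ell$-th power map
\[
\coprod_{g\in c}\Omega_gY\longrightarrow\coprod_{h\in c^\ell}\Omega_hY,
\]
where $\Omega_gY$ is the component of $g$ in the based loop space. It is bijective on components, because $\ell\equiv1\pmod e$.

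Fix $g\in c$ and a loop $\gamma$ that represents it. Use right translation by $\gamma$ and by $\gamma^\ell$ to identify $\Omega_gY$ and $\Omega_{g^\ell}Y$ with the identity component. In the loop group we have
\[
(x\gamma)^\ell\gamma^{-\ell}=x\cdot(\gamma x\gamma^{-1})\cdots(\gamma^{\ell-1}x\gamma^{1-\ell}).
\]
So for $j\geq2$, the power map induces on $\pi_{j-1}(\Omega_gY)\cong\pi_jY$ the endomorphism
\[
\nu=1+g+g^2+\dots+g^{\ell-1}.
\]
On $\pi_jY/p$ we have $g^f=1$, and therefore
\[
\nu=1+\frac{\ell-1}{f}\,(g+g^2+\dots+g^f)=1,
\]
since $p$ divides $(\ell-1)/f$. By Nakayama's lemma, $\nu$ is surjective on the finitely generated $\Z_{(p)}$-module $(\pi_jY)_{(p)}$. It is therefore bijective.

The components of a loop space are simple spaces. A map of connected simple spaces that is an isomorphism on $p$-localized homotopy groups is an isomorphism on $\Z_{(p)}$-homology. This proves the claim for the fibers.
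\end{proof}

Note that one value of $\ell$ works for every $g$ at once. In particular it works for all the elements $g,g^p,g^{p^2},\dots$ that the Frobenius connects.

\section{Cyclotomic spectra and covers of the circle}

The map $P_\ell$ is only equivariant after restriction along $[\ell]$. We now show that this restriction is harmless at $p$. Throughout this section $\ell$ is a positive integer prime to $p$.

The homomorphism $[\ell]$ restricts to an automorphism of $C_p$. So the square
\[
\begin{tikzcd}
B\T\ar[r,"{[\ell]}"]\ar[d,"{[p]}"'] & B\T\ar[d,"{[p]}"]\\
B\T\ar[r,"{[\ell]}"] & B\T
\end{tikzcd}
\]
is a homotopy pullback. The functors $(-)^{hC_p}$ and $(-)^{tC_p}$, with their residual actions, are formed fiberwise along the vertical maps. We therefore have natural equivalences of $\T$-spectra
\begin{equation}\label{eq:basechange}
[\ell]^*(W^{hC_p})\simeq([\ell]^*W)^{hC_p},\qquad [\ell]^*(W^{tC_p})\simeq([\ell]^*W)^{tC_p}.
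\end{equation}
They are compatible with the canonical map between the two functors and with their lax symmetric monoidal structures. If $W$ is a $p$-local cyclotomic spectrum, we use \eqref{eq:basechange} to give $[\ell]^*W$ the Frobenius $[\ell]^*\varphi_p$. This makes $[\ell]^*$ an exact symmetric monoidal endofunctor of $p$-local cyclotomic spectra.

\begin{prop}[Step 2 of Theorem~\ref{thm:A}]\label{prop:restrict}
For every $p$-local cyclotomic spectrum $W$ there is an equivalence $\TC(W)\simeq\TC([\ell]^*W)$.
\end{prop}

\begin{proof}
Let $V$ be a $p$-local spectrum with $\T$-action. The kernel $C_\ell$ of $[\ell]$ acts trivially on $[\ell]^*V$, and its order is invertible. So the natural map $V\to([\ell]^*V)^{hC_\ell}$ is an equivalence. Taking homotopy fixed points for $\T/C_\ell\cong\T$ shows that the restriction map $V^{h\T}\to([\ell]^*V)^{h\T}$ is an equivalence.

Apply this to $V=W$ and $V=W^{tC_p}$. By naturality and \eqref{eq:basechange}, the two restriction maps commute with $\varphi$ and with $\mathrm{can}$. The claim follows from \eqref{eq:TC}.
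\end{proof}

To deal with the factor $\THH(\Z)$ in \eqref{eq:E}, we use the power operation on topological Hochschild homology of McClure, Schw\"anzl and Vogt \cite{MSV}.

\begin{prop}[Step 3 of Theorem~\ref{thm:A}]\label{prop:adams}
Let $R=\Z_{(p)}$. There is an equivalence
\[
\psi\colon\THH(R)\longrightarrow[\ell]^*\THH(R)
\]
of commutative algebras in $p$-local cyclotomic spectra.
\end{prop}

\begin{proof}
For a space $K$, write $R^{\otimes K}$ for the tensor of $R$ with $K$ in $E_\infty$-rings. Then $\THH(R)=R^{\otimes\T}$ is the free $E_\infty$-ring with $\T$-action on $R$ \cite[Prop.~IV.2.2]{NS}. That is, restriction to $R$ identifies equivariant $E_\infty$-maps out of $\THH(R)$ with $E_\infty$-maps out of $R$. Let $\psi$ be the equivariant map that extends the inclusion $R\to\THH(R)$. Its underlying map is induced by $[\ell]\colon\T\to\T$.

We first check that $\psi$ commutes with the Frobenius. By \cite[Cor.~IV.2.3]{NS}, the restriction of $\varphi_p$ to $R$ is the composite
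\[
R\xrightarrow{\ \Delta\ }(R^{\otimes C_p})^{tC_p}\longrightarrow(R^{\otimes\T})^{tC_p},
\]
where $\Delta$ is the Tate diagonal and the second map is induced by $C_p\subset\T$. Hence the restrictions to $R$ of $\psi^{tC_p}\circ\varphi_p$ and $[\ell]^*\varphi_p\circ\psi$ differ only by the automorphism of $(R^{\otimes C_p})^{tC_p}$ induced by $[\ell]\in\operatorname{Aut}(C_p)$. This is the value at $R$ of a lax symmetric monoidal automorphism of the functor $((-)^{\otimes C_p})^{tC_p}$ on spectra. The Tate diagonal is the unique lax symmetric monoidal transformation from the identity to this functor \cite[Prop.~III.3.1]{NS}, so the automorphism preserves it. The two restrictions are therefore homotopic as $E_\infty$-maps. By the universal property, $\psi$ is a map of commutative algebras in cyclotomic spectra.

It remains to show that $\psi$ is an equivalence. If $K$ is a pointed space, then $R^{\otimes K}$ is an augmented $R$-algebra. Let
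\[
Q(K)=R\otimes_{R^{\otimes K}}L_{R^{\otimes K}/R}
\]
be the fiber of its cotangent complex at the augmentation. The functor $Q$ from pointed spaces to $R$-modules preserves colimits, so $Q(K)\simeq\Sigma^\infty K\otimes Q(S^0)$ naturally in $K$. Thus $[\ell]$ acts on $Q(\T)$ as multiplication by $\ell$, which is invertible.

By the transitivity sequence, the relative cotangent complex $L_\psi$ satisfies $R\otimes_{\THH(R)}L_\psi=0$. It is connective, and $\pi_0\THH(R)=R$, so $L_\psi=0$. A map of connective $E_\infty$-rings is an equivalence if it is an isomorphism on $\pi_0$ and its relative cotangent complex vanishes \cite[Cor.~7.4.3.4]{HA}. This applies to $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $m=pef$ as above, and let $\ell\equiv1\pmod m$ be positive. By Lemma~\ref{lem:classes}, $c^\ell$ is a $p$-class.

The power maps satisfy $P_pP_\ell=P_\ell P_p$ on the nose. By \eqref{eq:frob}, the $\T$-map $P_\ell\colon[\ell]^*LY\to LY$ therefore induces a map of $p$-local cyclotomic spectra, naturally in $Y$. Consider the following diagram, in which every term is localized at $p$.
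\[
\begin{tikzcd}[column sep=small]
{[\ell]^*\Sus L_cY}\ar[r]\ar[d,"P_\ell"'] &
{[\ell]^*\Sus L_cB\Gamma}\ar[r]\ar[d,"P_\ell"'] &
{[\ell]^*\THH(\Z)\otimes[\ell]^*\Sus L_cB\Gamma}\ar[d,"\psi^{-1}\otimes P_\ell"]\\
\Sus L_{c^\ell}Y\ar[r] &
\Sus L_{c^\ell}B\Gamma\ar[r] &
\THH(\Z)\otimes\Sus L_{c^\ell}B\Gamma
\end{tikzcd}
\]
The left square commutes by naturality, and the right square commutes because $\psi$ preserves the unit. The vertical maps are equivalences by Propositions~\ref{prop:power} and~\ref{prop:adams}. Taking fibers of the horizontal composites gives an equivalence of cyclotomic spectra
\[
[\ell]^*E(c)\simeq E(c^\ell).
\]
Now apply Proposition~\ref{prop:restrict}.
\end{proof}

\part{Summing over conjugacy classes}\label{part:classes}

We keep the notation of Part~\ref{part:powers}, with $Y$ an arbitrary connected space. The cyclotomic trace identifies $\widetilde A(Y)$ with $\TC(E)$, by Theorem~\ref{thm:trace}(1) below. For a closed subset $S\subseteq\Gamma$, we define the summand
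\begin{equation}\label{eq:AS}
\widetilde A_S(Y)=\TC(E_S).
\end{equation}
In general $\TC$ commutes neither with localization nor with infinite sums. In this part we check that it commutes with both for the spectra at hand.

\begin{thmx}\label{thm:B}
For every closed subset $S\subseteq\Gamma$ and every prime $p$, there is an equivalence
\[
\widetilde A_S(Y)_{(p)}\simeq\bigoplus_{c\subseteq S}\TC(E(c)),
\]
where $c$ runs over the $p$-classes in $S$.
\end{thmx}

\section{Trace methods and localization}

For a connective ring spectrum $R$ and a functor $F$ from ring spectra to spectra, write $F^{\mathrm{rel}}(R)$ for the fiber of $F(R)\to F(\pi_0R)$. We use the following known results.

\begin{thm}\label{thm:trace}
Let $R$ be a connective ring spectrum.
\begin{enumerate}
\item The cyclotomic trace $K^{\mathrm{rel}}(R)\to\TC^{\mathrm{rel}}(R)$ is an equivalence \cite[Thm.~7.0.0.2]{DGM}.
\item The map $K^{\mathrm{rel}}(R)\to K^{\mathrm{rel}}(R\otimes\Q)$ is a rational equivalence \cite{Goodwillie86}.
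\item The spectrum $\THH^{\mathrm{rel}}(R\otimes\Q)^{t\T}$ is zero \cite{Goodwillie85}.
\item If $R\to R'$ is a $d$-connected map of connective ring spectra, with $d\geq1$, then $K(R)\to K(R')$ is $(d+1)$-connected \cite[\S1]{Waldhausen}.
\item The functor $\TC(-)/p$ preserves colimits of connective cyclotomic spectra \cite[Cor.~2.15]{CMM}.
\end{enumerate}
\end{thm}

\noindent
Statement (2) holds because Goodwillie identifies both sides, rationally, with the relative negative cyclic homology of $R\otimes\Q$. See \cite[\S\S2--3]{LT} for (2), (3) and (4) in the language of ring spectra.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R=\Sph[\G]$. The cyclotomic spectra $E$, $E_{(p)}$ and $E_\Q$ are the values of $\THH^{\mathrm{rel}}$ on $R$, $R_{(p)}$ and $R\otimes\Q$. By (1) and (2), both maps
\begin{equation}\label{eq:localize}
\TC(W)\longrightarrow\TC(W_{(p)})\longrightarrow\TC(W_\Q)
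\end{equation}
are rational equivalences when $W=E$ or $W=E_{(p)}$. This property passes to retracts. So it holds for $W=E_S$, and for $W=E(c)$ for every $p$-class $c$.

The first map in \eqref{eq:localize} is always an equivalence modulo $p$, since $\TC$ is exact and $W/p\simeq W_{(p)}/p$. Its target is $p$-local. It follows that
\[
\widetilde A_S(Y)_{(p)}\simeq\TC\bigl((E_S)_{(p)}\bigr).
\]

The splitting \eqref{eq:split} gives a map of $p$-local spectra
\begin{equation}\label{eq:sum}
\bigoplus_{c\subseteq S}\TC(E(c))\longrightarrow\TC\bigl((E_S)_{(p)}\bigr).
\end{equation}
It is an equivalence modulo $p$ by (5). By the first paragraph, its rationalization is the map
\[
\bigoplus_{c\subseteq S}\bigl((E_c)_\Q\bigr)^{h\T}\longrightarrow\bigl((E_S)_\Q\bigr)^{h\T}.
\]
By (3), the norm map $\Sigma V_{h\T}\to V^{h\T}$ is an equivalence for $V=E_\Q$, and hence for its retracts $(E_c)_\Q$ and $(E_S)_\Q$. Homotopy orbits preserve sums, so \eqref{eq:sum} is a rational equivalence. A map of $p$-local spectra that is an equivalence both rationally and modulo $p$ is an equivalence.
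\end{proof}

\section{Infinite multiplicity for the nil terms}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $i$ and $p$, and choose $d\geq\max(i+2,2)$. The Postnikov truncation $Y\to\tau_{\leq d}Y$ induces a $d$-connected map of spherical group rings. By Theorem~\ref{thm:trace}(4), it induces an isomorphism on $\pi_i\widetilde A$. It respects the splitting into the summands for $S$ and its complement, so it induces an isomorphism on $\pi_i\widetilde A_S$. We may therefore assume that $\pi_jY=0$ for $j>d$.

By Theorem~\ref{thm:B},
\[
\pi_i\widetilde A_S(Y)_{(p)}\cong\bigoplus_{c\subseteq S}B_c,\qquad B_c=\pi_i\TC(E(c)).
\]
Let $m$ be as in Theorem~\ref{thm:A}, and let $c\subseteq S$ be a $p$-class. For every positive $\ell\equiv1\pmod m$, the $p$-class $c^\ell$ lies in $S$, and $B_{c^\ell}\cong B_c$.

These $p$-classes are pairwise distinct. Indeed, the lengths of the elements of $c$ lie in a single coset $\lambda p^{\Z}\subset\mathbb R_{>0}$, and those of $c^\ell$ lie in $\ell\lambda p^{\Z}$. Different positive integers $\ell$ prime to $p$ give disjoint cosets.

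So every isomorphism type that occurs among the groups $B_c$ occurs infinitely often. Taking a countably infinite sum of copies of $\bigoplus_cB_c$ multiplies each multiplicity by $\aleph_0$, which leaves an infinite cardinal unchanged.
\end{proof}

To finish, we identify the nonlinear nil term with one of the summands $\widetilde A_S(Y)$. Let $Y$ be the mapping torus of $\alpha\colon X\to X$, and put
\[
S_+=\{g\in\Gamma:\deg g>0\}.
\]
This set is closed, and $\deg$ is a length function on it.

\begin{prop}\label{prop:nil}
There is an equivalence $\widetilde{NA}(X;\alpha)\simeq\widetilde A_{S_+}(Y)$.
\end{prop}

\begin{proof}
By definition, $\widetilde{NA}(X;\alpha)$ is the cofiber of $K^{\mathrm{rel}}(\Sph[\G_0])\to K^{\mathrm{rel}}(\Sph[\G_+])$. By Theorem~\ref{thm:trace}(1) it is $\TC(E')$, where
\[
E'=\cofib\bigl(\THH^{\mathrm{rel}}(\Sph[\G_0])\longrightarrow\THH^{\mathrm{rel}}(\Sph[\G_+])\bigr).
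\]
For a simplicial monoid $M$, we have
\[
\THH^{\mathrm{rel}}(\Sph[M])\simeq\fib\bigl(\Sus\Bcy M\longrightarrow\THH(\Z)\otimes\Sus\Bcy\pi_0M\bigr),
\]
where $\Bcy$ is the cyclic bar construction. The total degree splits $\Bcy\G_+$ into pieces $\Bcy_n\G_+$ for $n\geq0$, with $\Bcy_0\G_+=\Bcy\G_0$. The same holds for the monoids of components. The Frobenius $\varphi_q$ multiplies the degree by $q$. Hence $E'$ is the part of $\THH^{\mathrm{rel}}(\Sph[\G_+])$ of positive degree, and the inclusion $\G_+\subset\G$ induces a map of cyclotomic spectra $E'\to E_{S_+}$.

To see that this map is an equivalence, consider the pullback square of simplicial sets
\[
\begin{tikzcd}
\Bcy_n\G_+\ar[r]\ar[d] & \Bcy_n\G\ar[d]\\
\Bcy_n\N\ar[r] & \Bcy_n\Z .
\end{tikzcd}
\]
The right-hand map is the map of Borel constructions $E\G\times_\G\deg^{-1}(n)\to B\Z$ for the conjugation action. It is a Kan fibration, because $\G\to\Z$ is surjective. For $n\geq1$ the bottom map is the standard equivalence between two models of $\T/C_n$, see \cite[\S3]{Rognes}. So the top map is a weak equivalence for $n\geq1$. The same argument applies to $\pi_0\G_+\subset\Gamma$. Therefore $E'\simeq E_{S_+}$.
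\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\pi_jY\cong\pi_jX$ for $j\geq2$. So the isomorphism follows from Proposition~\ref{prop:nil} and Theorem~\ref{thm:general}. If $\pi_i\widetilde{NA}(X;\alpha)$ is nonzero, then so is its localization at some prime $p$. That localization is an infinite direct sum of nonzero modules, so it is not finitely generated over $\Z_{(p)}$. Hence $\pi_i\widetilde{NA}(X;\alpha)$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The group $\pi_1Y=\pi_1X\rtimes\Z$ is virtually polycyclic. By the Auslander--Swan theorem it embeds in some $\GL_r(\Z)$ \cite[Ch.~5]{Segal}, so it has generically unique roots by Lemma~\ref{lem:linear}.

Since $\pi_1X$ is torsion-free and virtually polycyclic, the ring $\Z[\pi_1X]$ is noetherian of finite global dimension. The twisted nil groups of such a ring vanish for every automorphism \cite{WaldhausenFree}. Hence $NA(X;\alpha)\simeq\widetilde{NA}(X;\alpha)$, and Theorem~\ref{thm:main} applies.
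\end{proof}

\end{document}
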